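\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\fre}{{\mathfrak{e}}}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Chebyshev Zeros and Analytic Arcs]{Chebyshev Zeros and Analytic Arcs:\\
A Proof Without Potential Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chebyshev polynomials, Zeros, Analytic arcs, Runge's theorem}
\subjclass[2020]{41A50, 30C15, 30C10}

\begin{abstract}
Christiansen, Simon and Zinchenko showed that a boundary arc of a compact set
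is analytic unless a positive fraction of the Chebyshev zeros lies near it. We
give a short proof that needs only Runge's theorem and first-course complex
analysis. Their regularity hypothesis is not used.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $\fre\subset\bbC$ is an infinite compact set with connected
complement (called simply connected in \cite{CSZ4}), and $\norm{f}_K$ is the
maximum of $|f|$ on a compact set $K$. Among the monic polynomials of degree
$n$, the one of least norm on $\fre$ is the Chebyshev polynomial $T_n$. We write
\begin{equation}\label{1.1}
  t_n=\norm{T_n}_\fre>0
\end{equation}
and let $M_n(N)$ count, with multiplicity, the zeros of $T_n$ in a set $N$.

Saff and Totik found that these zeros detect analyticity of the boundary.

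\begin{known}[\cite{ST1990}]\label{TA}
Suppose that $\fre$ and $\fre^{\inte}\ne\emptyset$ are connected. Then
$\partial\fre$ is an analytic Jordan curve if and only if it has a neighborhood
$N$ with $\liminf M_n(N)/n=0$.
\end{known}

Our subject is the local form of this result, which is the first main theorem
of Christiansen--Simon--Zinchenko \cite{CSZ4}.

\begin{known}[{\cite[Theorem 1.1]{CSZ4}}]\label{TB}
Suppose that $\fre$ is regular for potential theory and that $N$ is a simply
connected domain. Suppose also that $N\cap\partial\fre$ is a continuous arc which
cuts $N$ into the two pieces $N\cap\fre^{\inte}$ and $N\setminus\fre$. If
$\liminf M_n(N)/n=0$, then this arc is analytic.
\end{known}

The only proof we know is the original one; see \cite{Review,Rubin} for surveys.
It takes a weak limit of the zero counting measures and identifies its potential
with the Green's function of $\fre$. This requires Widom's bound \cite{Widom67}
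on the number of zeros away from $\fre$. It also requires the $n$th root
asymptotics of $T_n$, which rest in turn on Fej\'er's theorem, the
Bernstein--Walsh lemma and the Faber--Fekete--Szeg\H{o} theorem.

We will use none of these results, and no measures, capacities, Green's functions
or subharmonic functions. The argument also has fewer hypotheses. By an arc we
mean a homeomorphic image of a nondegenerate interval (open, half-open or closed).

\begin{theorem}\label{T1.1}
Let $N$ be any open set for which $\Gamma=N\cap\partial\fre$ is an arc or a Jordan
curve. If $\liminf M_n(N)/n=0$, then $\Gamma$ is analytic. More precisely, each
point of $\Gamma$ has a neighborhood that can be mapped conformally onto a disk
so that $\Gamma$ corresponds to a diameter and $\fre$ to a half-disk.
\end{theorem}

The idea is that one needs only the \emph{sign} of the exponential growth rate of
$|T_n|/t_n$, not its value. On $\fre$ there is no growth, by \eqref{1.1}. Off
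$\fre$ there is growth, as we show in Section~\ref{s2} by testing $T_n$ against one
explicit competitor. Where the zeros are sparse, the rate is a harmonic function
$h$. So locally $\fre=\{h\le0\}$, and the theorem follows. This is carried out in
Section~\ref{s3}.

Several ingredients are borrowed. Multiplying an extremal polynomial by a rational
function that is $1$ at infinity and small on $\fre$ is Widom's device
\cite{Widom67}. He cancels its poles against zeros of the polynomial. We subtract a
principal part instead, and damp it by a power of a fixed polynomial, as in the
Hermite remainder formula used by Walsh \cite{Walsh}. Growth off $\fre$ is itself
a known phenomenon, with sharp forms available through potential theory (compare
\cite[Theorem 1.1.4]{StT}); what we contribute is the direct proof and the
observation that it suffices. The last step, which reads off the boundary from the
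zero set of a harmonic function, is that of \cite{ST1990,CSZ4}.

Theorem~\ref{TB} has a companion, \cite[Theorem 1.2]{CSZ4}, which localizes a
theorem of Blatt--Saff--Simkani \cite{BSS1988}. Its statement involves the
capacity $C(\fre)$ and the equilibrium measure $\mu_\fre$, so potential theory
cannot be avoided there. For completeness, Section~\ref{s4} gives a short proof,
independent of the rest of the paper. Let $\mu_n$ be the normalized zero counting
measure of $T_n$.

\begin{theorem}\label{T1.2}
If $C(\fre)>0$ and $N$ is an open set disjoint from $\fre^{\inte}$, then every
weak limit point of $\mu_n$ agrees with $\mu_\fre$ on $N$.
\end{theorem}

In \cite{CSZ4}, $N\cap\fre$ is required to have zero area, and the authors suspect
that empty interior is enough. Their Totik--Widom bounds on $t_n$ are a separate
topic, which we do not discuss.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
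\section{Growth off the Set}\label{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section contains our only use of the minimality of $T_n$. We need Runge's
theorem \cite[Theorem 13.6]{Rudin} in the following form: given
$b\in(\bbC\cup\{\infty\})\setminus\fre$, any function analytic near $\fre$ is a
uniform limit on $\fre$ of rational functions with no pole other than $b$.

\begin{proposition}\label{P2.1}
For each $z_0\in\bbC\setminus\fre$ there is $\gamma>0$ so that, for all
sufficiently small closed disks $\Delta$ centered at $z_0$,
\begin{equation}\label{2.1}
  \liminf_{n\to\infty}\frac1n\log\frac{\norm{T_n}_\Delta}{t_n}\ge\gamma
\end{equation}
\end{proposition}

\begin{proof}
On $\fre$, approximate $1/(z-z_0)$ by a polynomial $p_0$, and approximate $z$ by a
rational function $r_0$ with no pole other than $z_0$. If the approximations are
close enough, then $p=3[1-(z-z_0)p_0]$ and $r=(z-r_0)/(z-z_0)$ obey
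\begin{equation}\label{2.2}
  \norm{p}_\fre\le1,\quad p(z_0)=3;\qquad
  \norm{r}_\fre\le\tfrac12,\quad r(\infty)=1
\end{equation}
Here $p$ is a polynomial of some degree $d\ge1$, and $r$ has no pole other than
$z_0$. Take $\Delta$ so small that $|p|\ge2$ on it; in particular,
$\Delta\cap\fre=\emptyset$.

Let $k=\lfloor n/d\rfloor$, let $S$ be the principal part of $rT_n/p^k$ at $z_0$,
and put
\begin{equation}\label{2.3}
  P=rT_n-p^kS
\end{equation}
The only possible finite pole of $P$ is $z_0$, and the choice of $S$ removes it.
At infinity, $rT_n=z^n+O(z^{n-1})$ and $p^kS=O(z^{n-1})$. So $P$ is a monic
polynomial of degree $n$, and
\begin{equation}\label{2.4}
  t_n\le\norm{P}_\fre\le\tfrac12t_n+\norm{S}_\fre
\end{equation}
On the other hand, Cauchy's formula gives, for $z\notin\Delta$,
\[
  S(z)=\frac1{2\pi i}\oint_{\partial\Delta}
  \frac{r(\zeta)T_n(\zeta)}{p(\zeta)^k}\,\frac{d\zeta}{z-\zeta}
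\]
so $\norm{S}_\fre\le c\,2^{-k}\norm{T_n}_\Delta$ with $c$ independent of $n$. With
\eqref{2.4}, this yields $\norm{T_n}_\Delta\ge2^kt_n/(2c)$, which proves
\eqref{2.1} with $\gamma=(\log2)/d$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Zeros near the Boundary}\label{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove Theorem~\ref{T1.1}. To discard a factor of degree $o(n)$, we use a
classical inequality, with its proof by P\'olya's projection trick \cite{Polya}.

\begin{lemma}\label{L3.1}
If $K$ is compact and connected with diameter $\delta>0$, and $B$ is monic of
degree $m$, then $\norm{B}_K\ge(\delta/4)^m$.
\end{lemma}

\begin{proof}
After a rigid motion, $\pm\delta/2\in K$, so the real parts of the points of $K$
cover $I=[-\delta/2,\delta/2]$. Let $Q$ be the monic polynomial whose zeros are
the real parts of those of $B$. Then $|B(z)|\ge|Q(\Re z)|$, so
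$\norm{B}_K\ge\norm{Q}_I$. The polynomial
$\zeta^mQ\bigl(\frac\delta4(\zeta+\zeta^{-1})\bigr)$ equals $(\delta/4)^m$ at
$\zeta=0$ and is bounded by $\norm{Q}_I$ on $|\zeta|=1$. Now apply the maximum
principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
Restrict $n$ to a subsequence along which $M_n(N)/n\to0$. Fix $a\in\Gamma$, and
let $U\subset D\subset N$ be open disks centered at $a$, of radii $R$ and $2R$.
Factor $T_n=A_nB_n$ into monic polynomials, where $B_n$ carries exactly the zeros
that lie in $D$. Thus $m_n=\deg B_n=o(n)$. The functions
\begin{equation}\label{3.1}
  h_n=\frac1n\log\frac{|A_n|}{t_n}
\end{equation}
are harmonic on $U$. Every zero of $A_n$ is at distance at least $R$ from $U$, so
$|\nabla h_n|=|A_n'/(nA_n)|\le1/R$ on $U$.

Let $K\subset U$ be compact and connected with diameter $\delta>0$. By
Lemma~\ref{L3.1}, $(\delta/4)^{m_n}\le\norm{B_n}_K\le(3R)^{m_n}$, so
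$\frac1n\log\norm{B_n}_K\to0$. Since $|T_n|/t_n=e^{nh_n}|B_n|$ and $h_n$ varies by
at most $\delta/R$ on $K$, we get
\begin{equation}\label{3.2}
  \Bigl|h_n(z)-\frac1n\log\frac{\norm{T_n}_K}{t_n}\Bigr|\le\frac\delta R+o(1),
  \qquad z\in K
\end{equation}
If $z\in U\cap\fre$, take for $K$ a small disk in $\fre$ or a small subarc of
$\Gamma$ containing $z$, so that $\norm{T_n}_K\le t_n$. If $z\in U\setminus\fre$,
take a small disk centered at $z$ and use Proposition~\ref{P2.1}. Letting
$\delta\downarrow0$, we find
\begin{equation}\label{3.3}
  \limsup h_n(z)\le0\ \text{ on }U\cap\fre,\qquad
  \liminf h_n(z)>0\ \text{ on }U\setminus\fre
\end{equation}
Both sets are nonempty because $a\in\partial\fre$. Together with the gradient
bound, this makes the $h_n$ uniformly bounded on $U$. By Arzel\`a--Ascoli, a
subsequence converges uniformly to a harmonic function $h$, and \eqref{3.3} says
that
\begin{equation}\label{3.4}
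  U\cap\fre=\{z\in U\mid h(z)\le0\}
\end{equation}

In particular, $h$ is nonconstant and $h(a)=0$. Write $h=\Im F$ with $F$ analytic
and $F(a)=0$, and let $q\ge1$ be the order of this zero. Then $F=g^q$ near $a$,
where $g$ maps a neighborhood of $a$ conformally onto a disk centered at $g(a)=0$
\cite[Theorem 10.32]{Rudin}. In the coordinate $w=g(z)$, the set $\fre$ is
$\{\Im w^q\le0\}$, so $\Gamma$ consists of $2q$ radii. Neither an interval nor a
circle contains three arcs that meet only at a common endpoint. Hence $q=1$, and
$g$ is the required map.
\end{proof}

\begin{remarks}
1. One might read ``continuous arc'' in Theorem~\ref{TB} as allowing
self-intersections. Every point of such a curve still lies in connected compact
subsets of arbitrarily small positive diameter, so only the reason for $q=1$
changes. Suppose $q\ge2$. Joining two of the sectors of $\fre$ at $a$ through the
connected piece $N\cap\fre^{\inte}$ produces a Jordan curve in $\fre$ that enters
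$a$ in one sector and leaves in the other. It has points of $\bbC\setminus\fre$ on
both sides, which is impossible since $\bbC\setminus\fre$ is connected.

2. The description of $\fre$ by $q$ alternate sectors was reached before we used
the absence of branch points in $\Gamma$. It is the conclusion of
\cite[Theorem 2.3]{CSZ4}, which concerns any boundary point of a regular set. To
recover that theorem, note that each point of a regular set lies in arbitrarily
small compact subsets $K$ of positive capacity, and replace Lemma~\ref{L3.1} by
the standard bound $\norm{B}_K\ge C(K)^m$.
\end{remarks}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Zeros away from the Interior}\label{s4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Finally, we prove Theorem~\ref{T1.2}. The method is standard, in the spirit of
\cite{BSS1988,MhS}. For a compactly supported probability measure $\nu$, let
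$\Phi_\nu(z)=\int\log|z-w|\,d\nu(w)$. This function is subharmonic, and its
distributional Laplacian is $2\pi\nu$. We use four classical facts; see
\cite[Chapters 3 and 5]{Ransford} for the first three and \cite{Fejer} for the last.
\begin{enumerate}
\item[(i)] The function $G=\Phi_{\mu_\fre}-\log C(\fre)$ is nonnegative, harmonic
off $\fre$, and zero at area-almost every point of $\fre$ (Frostman).
\item[(ii)] $|T_n|\le t_ne^{nG}$ on $\bbC$ (Bernstein--Walsh).
\item[(iii)] $t_n^{1/n}\to C(\fre)$ (Faber--Fekete--Szeg\H{o}).
\item[(iv)] The zeros of $T_n$ lie in the convex hull of $\fre$ (Fej\'er).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
Let $\nu$ be a weak limit point of $\mu_n$. By (iv), it is a compactly supported
probability measure. Put $u=\Phi_\nu-\log C(\fre)$. By (ii) and (iii),
\[
  \Phi_{\mu_n}-\log C(\fre)\le G+o(1)
\]
uniformly on $\bbC$. The average of $\log|z-w|$ over $z$ in a fixed disk is
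continuous in $w$. So we may average this inequality over a disk, pass to the
limit, and shrink the disk to its center. The result is $u\le G$ everywhere.

The function $u-G\le0$ is subharmonic on the connected set
$(\bbC\cup\{\infty\})\setminus\fre$ and vanishes at $\infty$. Hence $u=G$ off
$\fre$. Upper semicontinuity of $u$ now gives $0\le u\le G$ on $\partial\fre$, so by
(i), $u=G$ almost everywhere on $\partial\fre$. Thus $u=G$ almost everywhere on
$N$, and taking Laplacians shows that $\nu=\mu_\fre$ there.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
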